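\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Hairy Black Hole Chemistry and the Limits of Superentropicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how superentropic a black hole can be when the pressure multiplies an entire scalar potential, as it does in gauged supergravity, assuming that this potential derives from a superpotential. In $(2+1)$ dimensions, every static circularly symmetric black hole whose remaining matter obeys the dominant energy condition is at least as hot as the charged BTZ black hole of the same entropy and charge. The charged BTZ value of the isoperimetric ratio is therefore a sharp lower bound, and reentrant crossings with the BTZ phase are excluded. We construct hairy black holes that are superentropic and yet satisfy $C_P>C_V>0$ and $\kappa_T>\kappa_S>0$, which disproves the conjectures linking superentropicity to thermodynamic instability. For general stationary black holes with pressure-independent matter couplings we derive an exact formula for the volume. It shows that the charged BTZ term is the only possible deficit in $D=3$ and that there is none in $D\geq4$. In particular the Reverse Isoperimetric Inequality holds in the $U(1)^4$ and $U(1)^3$ gauged supergravities in four and five dimensions. The null energy condition alone is not sufficient.
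\end{abstract}

\maketitle

\section{Introduction}

Black holes have been treated as thermodynamic systems since the work of Bekenstein \cite{bek} and Hawking \cite{haw}. In anti-de Sitter (AdS) space the description can be enlarged by letting the cosmological constant vary and interpreting it as a pressure $P$. The mass then becomes an enthalpy \cite{KRT}, and the first law
\be\label{first}
dM=TdS+VdP+\Omega dJ+\Phi dQ
\ee
defines a thermodynamic volume $V$. The resulting subject, black hole chemistry, is reviewed in \cite{review}.

One of the few general statements proposed about $V$ is the Reverse Isoperimetric Inequality of Cveti\v{c}, Gibbons, Kubiz\v{n}\'ak and Pope \cite{CGKP},
\be\label{RII}
\R=\left(\frac{(D-1)V}{\omega_{D-2}}\right)^{\frac{1}{D-1}}\left(\frac{\omega_{D-2}}{A}\right)^{\frac{1}{D-2}}\geq1\,,
\ee
where $A$ is the horizon area and $\omega_{D-2}$ is the area of the unit sphere. The evidence for it came from Kerr--AdS and from explicit solutions of gauged supergravity. In the latter theories $P$ is proportional to the square of the gauge coupling, so it multiplies the whole scalar potential.

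Frassino, Mann and Mureika \cite{FMM} carried black hole chemistry to lower dimensions. They showed that the charged BTZ black hole obeys the Smarr relation, with no additional work term, provided that
\be\label{VBTZ}
V=\pi r_+^2-\frac{\pi}{4}Q^2l^2\,,
\ee
where $l$ is the AdS radius. This black hole violates \eqref{RII} and is called superentropic. They also found that it has no phase transitions.

Two lines of work have followed. The first concerns stability. Johnson observed that charged BTZ has $C_V<0$ and conjectured that the same is true of all superentropic black holes \cite{Johnson}. Cong and Mann weakened this to the statement that $C_V$ or $C_P$ is negative \cite{CongMann}. Most recently Mann, Pourhassan and Dehghani \cite{MPD} argued that the counterexamples proposed so far all have a negative compressibility. They conjectured that no superentropic black hole satisfies
\be\label{stab}
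C_P\geq C_V\geq0\,,\qquad \kappa_T\geq\kappa_S\geq0\,.
\ee

The second line concerns the range of validity of \eqref{RII}. Feng and L\"u obtained it from the null energy condition for static black holes whose volume is given by a near-horizon formula \cite{FengLu}. Kumar has given a variational argument that assumes positivity of a boundary Hessian \cite{Kumar}. On the other hand, Goldstein, Jejjala and Nampuri have shown that \eqref{RII} fails in seven-dimensional gauged supergravity, where a topological coupling varies with $P$ \cite{GJN}. They leave open whether it holds even for the known five-dimensional families.

In this paper we address both questions without relying on exact solutions. Our main assumption is that the scalar potential derives from a superpotential, the familiar condition for positive energy \cite{Boucher,Townsend}. Engelhardt and Nally recently used this condition to prove a spherically symmetric Penrose inequality in four dimensions by completing a square \cite{EN}. We use a completion of the same kind, along light rays and for the volume.

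We find that \eqref{VBTZ} is a universal lower bound in three dimensions, and that among static circularly symmetric black holes only the charged BTZ metric attains it. Hair moves a black hole away from this bound, and it can restore all of \eqref{stab} while $\R$ is still less than one. The three instability conjectures are therefore false. For stationary black holes in any dimension we find that, when the remaining matter couplings do not vary with $P$, the last term of \eqref{VBTZ} is the only negative contribution to the volume. This proves \eqref{RII} in the four- and five-dimensional supergravities for which it was proposed, under the regularity and boundary conditions stated below.

\section{The Smarr formula with scalar fields}
\label{sec:smarr}

We set $G=1$ and abbreviate $n=D-2$ and $d=D-1$. The Lagrangian is $\mathcal{L}/16\pi$, with
\be\label{action}
\mathcal{L}=R-\frac12G_{ij}\nabla_a\phi^i\nabla^a\phi^j+\frac{nd}{l^2}\,u(\phi)+\mathcal{L}_m\,.
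\ee
The metric $G_{ij}$ is positive definite, and dots and norms on field space refer to it. The term $\mathcal{L}_m$ describes all other matter and may depend on the scalars. We write $T_{ab}$ for its stress tensor. We assume that there is a smooth function $W$ such that
\be\label{super}
u=W^2-\frac{2n}{d}\,|\partial W|^2\,,\quad W(0)=1\,,\quad \partial W(0)=0\,.
\ee
A pure cosmological constant corresponds to $W=1$. The pressure is $P=nd/(16\pi l^2)$, and it is varied with $u$ held fixed. If $l$ is the only dimensionful constant in the theory, dimensional analysis turns \eqref{first} into the Smarr relation
\be\label{smarr}
(D-3)(M-\Phi Q)=(D-2)(TS+\Omega J)-2PV\,.
\ee
This is the prescription of \cite{CGKP}, and the one that leads to \eqref{VBTZ}.

Near infinity we use ingoing Bondi coordinates,
\ba
ds^2&=&-N^2f\,dv^2+2N\,dv\,dr\nonumber\\
&&+\,r^2\gamma_{AB}(dx^A-U^Adv)(dx^B-U^Bdv)\,,\label{bondi}
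\ea
where $\gamma_{AB}$ has the area element $d\Omega$ of the unit round metric $\gamma^0_{AB}$. The solution is invariant under $\partial_v$. Its horizon is generated by a Killing field $\chi$, equal to $\partial_v$ plus a combination of rotations of the sphere. We impose
\ba
&&N\to1\,,\quad \gamma-\gamma^0=o(r^{-d/2})\,,\quad U^A=o(r^{-n})\,,\nonumber\\
&&\phi=O(r^{-\Delta})\quad\text{for some }\Delta>(n-1)/2\,,\label{fall}
\ea
where the last condition is the unitarity bound, together with
\ba
f&=&\frac{r^2W^2}{l^2}+1-\frac{\mu}{r^{n-1}}+o(r^{1-n})\qquad(D\geq4)\,,\nonumber\\
f&=&\frac{r^2W^2}{l^2}-\mu-\frac{Q^2}{2}\log\frac rl+o(1)\quad(D=3)\,.\label{ffall}
\ea
These conditions are understood to hold also after applying $r\partial_r$, $\partial_A$, or a variation $\delta$ within a family of solutions. The mass is
\be
M=\frac{n}{16\pi}\oint\mu\,d\Omega\,.
\ee
This is the usual mass with a superpotential counterterm \cite{BLMSW}, and for $D=3$ it is the mass of \cite{FMM}. We take the angular momenta to be finite.

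The scalars require one further boundary condition. With a prime denoting $\partial_r$, it reads
\be\label{bc}
r^d\,\varepsilon\cdot X\to0\,,\qquad \varepsilon^i\equiv r\phi^{i\,\prime}+2n\,\frac{G^{ij}\partial_jW}{W}\,,
\ee
for $X=\delta\phi$, $r\phi'$ and $\varepsilon$. It is automatic for scalars that decay faster than $r^{-d/2}$. For more slowly decaying scalars it is the supersymmetric boundary condition, which says that they approach the vacuum along the gradient flow of $W$.

We now express $V$ geometrically, in the case that $\mathcal{L}_m$ does not depend on $l$. Compare two neighbouring solutions with different pressures but with equal entropy, angular momenta and gauge charges. The horizon term and the work terms then drop out of the Hamiltonian first law \cite{KRT,XTL}. What remains equates the surface term $\mathcal{B}$ at a large radius $r_c$ to the explicit variation of the Lagrangian,
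\be\label{ham}
\mathcal{B}=-\delta P\int_{\Sigma}u\;\chi\cdot d\Sigma\,.
\ee
Here $\Sigma$ runs from the horizon to $r=r_c$, and $\chi\cdot d\Sigma$ is the flux of $\chi$, taken positive on spacelike slices. The integral does not depend on the choice of $\Sigma$, because $u\chi$ is divergence free and tangent to both boundaries.

At fixed area element the surface term has the Brown--York form \cite{BY,IW}
\be\label{BY}
\mathcal{B}=-\frac{1}{8\pi}\oint N\sqrt f\Bigl(\delta\mathcal{K}+\frac12\partial_\perp\phi\cdot\delta\phi\Bigr)r^nd\Omega+\ldots
\ee
The derivative along the unit normal to the cylinder $r=r_c$, and the mean curvature of the sphere in that direction, are
\be
\partial_\perp=\sqrt f\,\partial_r+\frac{\partial_v+U^A\partial_A}{N\sqrt f}\,,\quad
\mathcal{K}=\frac{n\sqrt f}{r}+\frac{D_AU^A}{N\sqrt f}\,.
\ee
The dots in \eqref{BY} stand for two terms. One pairs $r^nU^A$ with the variation of the momentum density, which is bounded. The other pairs $r^d\delta\gamma_{AB}$ with the trace-free extrinsic curvature, which is $o(r^{-d/2})$. Both vanish in the limit by \eqref{fall}, as do the other terms containing $U^A$. Hence
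\be
\mathcal{B}=-\frac{1}{16\pi}\oint N\bigl(n\,r^{n-1}\delta f+r^nf\,\phi'\cdot\delta\phi\bigr)d\Omega+o(1)\,.
\ee
On inserting \eqref{ffall}, the terms proportional to $\delta\phi$ combine into
\be
\frac{W^2}{l^2}\,r^d\varepsilon\cdot\delta\phi+r^n\Bigl(f-\frac{r^2W^2}{l^2}\Bigr)\phi'\cdot\delta\phi\,,
\ee
which tends to zero by \eqref{fall} and \eqref{bc}. We are left with the variations of $\mu$ and of the explicit factors of $l$. Equation \eqref{ham} becomes $\delta M=V\delta P$, with
\be\label{Vgeo}
V=\mathcal{V}\quad(D\geq4)\,,\qquad V=\mathcal{V}-\frac{\pi}{4}Q^2l^2\quad(D=3)\,,
\ee
where
\be\label{calV}
\mathcal{V}=\lim_{r_c\to\infty}\left[\frac1d\oint NW^2r_c^d\,d\Omega-\int_\Sigma u\;\chi\cdot d\Sigma\right].
\ee
The extra term in $D=3$ comes from the $l$ inside the logarithm. For $u=W=1$, $\mathcal{V}$ is the Killing volume of \cite{KRT}. In general it is a different quantity, because the exterior is weighted by the potential.

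Both of our bounds rest on one identity. Suppose that $N(r)>0$ and $\phi(r)$ satisfy
\be\label{ray}
\frac{N'}{N}=\frac{r}{2n}|\phi'|^2+Y
\ee
for $r>r_e\geq0$, where $Y$ is any function, and define
\be\label{Fdef}
\F=NW^2\,(r^d-r_e^d)\,.
\ee
Differentiating, completing the square in $\phi'$ and using \eqref{super} gives
\be\label{key}
\F'=d\,Nr^nu+Y\F+\E\,,
\ee
where
\be\label{Edef}
\E=\frac{N}{r}\left[\frac{r^d-r_e^d}{2n}\,\bigl|rW\phi'+2n\,\partial W\bigr|^2+2n\,r_e^d\,|\partial W|^2\right]
\ee
is non-negative. If $r_e>0$ and $\E$ vanishes identically, then $\partial W=0$ and $W\phi'=0$. With $\phi\to0$ at infinity this forces $W=1$ and $\phi=0$.

\section{(2+1)-dimensional black holes}
\label{sec:3d}

In this section we consider static, circularly symmetric black holes,
\be\label{static}
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2\,,\qquad\phi=\phi(r)\,.
\ee
The horizon is at $r=r_+$, with $f>0$ outside it and $N(r_+)>0$, so that $S=\pi r_+/2$ and $4\pi T=(Nf)'(r_+)$. Here $\mathcal{L}_m$ may depend on $l$ in any way. We write
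\be
8\pi T^a{}_b={\rm diag}(-\rho,\,p_r,\,p_\theta)
\ee
and assume only the dominant energy condition $\rho\geq|p_r|,|p_\theta|$ and the asymptotic behaviour
\be\label{Qdef}
r^2p_r\to-Q^2/4\,.
\ee
The latter is that of a Maxwell field with $\mathcal{L}_m=-F^2/4$ and charge $Q$, normalized as in \cite{FMM}. Dilaton couplings and Born--Infeld electrodynamics are allowed. So are charged scalars, if the terms containing the gauge potential are counted as part of $\mathcal{L}_m$. The scalars themselves may have negative mass squared, and then they violate the dominant energy condition.

We shall show that \emph{every such black hole satisfies}
\be\label{Tbound}
T\geq T_{\rm BTZ}\equiv\frac{r_+}{2\pi l^2}-\frac{Q^2}{8\pi r_+}\,,
\ee
\emph{with equality only for the charged BTZ metric with $\phi=0$.}

The Einstein equations give
\ba
\frac{N'}{N}&=&\frac r2|\phi'|^2+Y\,,\qquad Y=\frac{r(\rho+p_r)}{f}\geq0\,,\label{e1}\\
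(Nf)'&=&Nr\Bigl(\frac{2u}{l^2}-\rho+p_r\Bigr)\,,\label{e2}\\
K'&=&Nr(\rho+p_\theta)\,,\label{e3}
\ea
where $K=rN'f+\frac12rNf'-Nf$ is the scaling charge of \cite{BT}. At the horizon $K=2\pi Tr_+$. The $rr$ equation can be written as
\be\label{e4}
K+Nf=Nr^2\Bigl(\frac f4|\phi'|^2+\frac{u}{l^2}+p_r\Bigr)\,.
\ee

Take $r_e=r_+$ in \eqref{Fdef} and set $h=\F/l^2-Nf$, which vanishes at the horizon. By \eqref{key} and \eqref{e2} the potential cancels from its derivative,
\be\label{heq}
h'=Yh+\frac{\E}{l^2}+2Nr\rho\,.
\ee
The function $Y$ is integrable near $r_+$ because $0\leq Y\leq N'/N$. Thus $h\exp(-\int_{r_+}^rY)$ starts from zero and never decreases, and so $h\geq0$.

Next we evaluate \eqref{e4} at large $r$. From the definition of $\varepsilon$,
\be
|r\phi'|^2=\frac{4|\partial W|^2}{W^2}+\varepsilon\cdot(2r\phi'-\varepsilon)\,.
\ee
Together with \eqref{ffall} and \eqref{bc}, this gives $r^2f|\phi'|^2/4=r^2|\partial W|^2/l^2+o(1)$. Since $u+|\partial W|^2=W^2$ in three dimensions, the right-hand side of \eqref{e4} equals $Nr^2W^2/l^2-Q^2/4+o(1)$. In other words,
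\be
K-h\to\frac{r_+^2}{l^2}-\frac{Q^2}{4}=2\pi r_+T_{\rm BTZ}\,.
\ee
Subtracting \eqref{e3} from \eqref{heq} and integrating from the horizon to infinity, we obtain
\be\label{sumrule}
2\pi r_+(T-T_{\rm BTZ})=\int_{r_+}^\infty\!\Bigl[\frac{\E}{l^2}+Yh+Nr(\rho-p_\theta)\Bigr]dr\,.
\ee
All three terms are non-negative, which proves \eqref{Tbound}.

If equality holds, each term vanishes. The first gives $\phi=0$ and the third gives $p_\theta=\rho$. If $Y$ were positive on some interval, then $\rho$ would be positive there, and so would $h$ by \eqref{heq}. The second term therefore gives $Y=0$, that is, $p_r=-\rho$ and $N=1$. Conservation of $T_{ab}$ reduces to $(r^2\rho)'=0$, so $\rho=Q^2/4r^2$, and \eqref{e2} integrates to the charged BTZ metric.

Now suppose that $l$ is the only scale in the theory, with gauge couplings proportional to $1/l$ for example. The Smarr relation \eqref{smarr} reads $2PV=TS$, so that $V=2\pi^2l^2r_+T$. The bound \eqref{Tbound} becomes
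\be\label{Rbound}
\R^2=\frac{V}{\pi r_+^2}\geq1-\frac{Q^2l^2}{4r_+^2}\,.
\ee
The right-hand side is the value found in \cite{FMM}. \emph{No black hole in this class is more superentropic than charged BTZ.} In particular, the neutral ones obey the Reverse Isoperimetric Inequality. Independently of any choice of thermodynamic scheme, an extremal one must have $r_+\leq|Q|l/2$.

The bound also restricts the phase behaviour. Since $T_{\rm BTZ}$ increases strictly with $r_+$, \eqref{Tbound} says that any other black hole has less entropy than charged BTZ at the same $T$, $P$ and $Q$. (For planar branes, an analogous comparison with Schwarzschild--AdS appears in \cite{KT}.) Along any branch of such solutions, at fixed $P$ and $Q$, the Gibbs free energy $G=M-TS$ therefore obeys
\be\label{Gmono}
\frac{\partial}{\partial T}\,(G-G_{\rm BTZ})=S_{\rm BTZ}-S>0\,.
\ee
A branch parametrized by temperature can thus cross the BTZ free energy at most once, and it is favoured only on the cold side of the crossing. It cannot produce a reentrant transition to the BTZ phase.

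If $l$ is the only scale, then $G$ depends on $T$ and $P$ only through $T^2/P$. Every transition line at fixed $Q$ is then a parabola $P\propto T^2$. Such lines neither end nor meet at positive pressure, so there is no Van der Waals critical point and no triple point in the $P$--$T$ plane.

\section{Scalarized BTZ black holes}
\label{sec:stable}

We now show that \emph{there are superentropic black holes that satisfy all the inequalities \eqref{stab} strictly, and that $\R$ can be made arbitrarily small among them.} As in \cite{Johnson,CongMann,MPD}, response functions are taken at fixed charge and the volume is the one for which \eqref{smarr} holds.

Take $D=3$, a single canonical scalar, $u=W=1$, and
\be\label{model}
\mathcal{L}_m=-\frac{F^2}{4w(\phi)}\,,\qquad w=\exp(-b\phi^2+c\phi^4)\,,
\ee
with dimensionless constants $b$ and $c$. Couplings of this type are known to produce hair in four dimensions \cite{HRSF}. For an electric field $\rho=-p_r=p_\theta=Q^2w/4r^2$, so the results of Sec.~\ref{sec:3d} apply. Introduce
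\be
y=\frac{r}{r_+}\,,\quad H=\frac{l^2Nf}{r_+^2}\,,\quad q=\frac{Q^2l^2}{4r_+^2}=\frac{\pi Q^2}{128PS^2}\,.
\ee
With primes in this section denoting $d/dy$, the field equations are
\ba
&&N'=\tfrac12Ny\phi'^2\,,\qquad H'=2N\Bigl(y-\frac{qw}{y}\Bigr)\,,\nonumber\\
&&(yH\phi')'=\frac{2qN}{y}\frac{dw}{d\phi}\,.\label{odes}
\ea
We solve them with $H(1)=0$ and $\phi(1)=a$, and afterwards rescale $N$ and $H$ together so that $N(\infty)=1$. For $a=0$ and $0<q<1$ the solution is charged BTZ, with $H_0=y^2-1-2q\log y$.

For small $a$ the solution exists for all $y\geq1$, and its limits at infinity depend smoothly on $(a,q,c)$. Near the horizon this follows from the contraction mapping principle. The integrated equations express $\phi'$ as a ratio of two integrals from $1$ to $y$, and the denominator has a simple zero. Near infinity we use $s=\log y$, $z=y^{-2}$, $\eta=Hz$ and $\psi=H\phi'/y$, for which
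\ba
&&\partial_s\phi=\psi/\eta\,,\quad \partial_sN=N\psi^2/2\eta^2\,,\quad \partial_sz=-2z\,,\nonumber\\
&&\partial_s\eta=-2\eta+2N(1-qwz)\,,\nonumber\\
&&\partial_s\psi=-2\psi+2qNz\,dw/d\phi\,.
\ea
This smooth autonomous system has a manifold of equilibria $z=\psi=0$, $\eta=N>0$, with all normal eigenvalues equal to $-2$. Nearby orbits converge to a point of the manifold that depends smoothly on the initial data and the parameters \cite{Fenichel}. They do so faster than any power $y^{-\alpha}$ with $\alpha<2$. Hence the conditions of Sec.~\ref{sec:smarr} hold whenever $\phi(\infty)=0$.

Since $\phi(\infty)$ is odd in $a$, we can write $\phi(\infty)=a\,\Theta(a^2,q)$ with $\Theta$ smooth. Then $\Theta(0,q)=\varphi(\infty)$, where $\varphi$ is the regular solution of
\be\label{lin}
L\varphi\equiv(yH_0\varphi')'+\frac{4qb}{y}\varphi=0\,,\qquad\varphi(1)=1\,.
\ee
Fix any $q_0\in(0,1)$. We choose $b>0$ to be the lowest eigenvalue of \eqref{lin} at $q=q_0$, subject to $\varphi(\infty)=0$. The spectrum is discrete because the diagonal of the Green function, $\int_y^\infty dx/(xH_0(x))$, is integrable against $dy/y$. The eigenfunction is positive, and $\Theta(0,q_0)=0$.

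The derivatives of $\Theta$ follow from Green's identity. A regular solution of $L\,\delta\varphi=j$ has
\be
\delta\varphi(\infty)=\frac{\int_1^\infty\varphi j\,dy}{4q_0b\int_1^\infty\varphi\,dy/y}\,.
\ee
Varying $q$ produces the source $j=(2y\log y\,\varphi')'-4b\varphi/y$, for which
\be
\int_1^\infty\varphi j\,dy=-\int_1^\infty\Bigl(2y\log y\,\varphi'^2+\frac{4b\varphi^2}{y}\Bigr)dy<0\,.
\ee
Thus $\partial_q\Theta<0$, and the implicit function theorem gives a branch of hairy black holes with
\be\label{branch}
q=q_0+q_1a^2+O(a^4)\,.
\ee
The constant $c$ first enters the scalar equation at order $a^3$, and at that order only through the source $j=8q_0c\,\varphi^3/y$. Since $\int\varphi^4dy/y>0$, the coefficient $q_1$ is an affine function of $c$ with positive slope. It can therefore be given any value we like.

Along the branch, $\R^2=N(1)[1-qw(a)]$ is a smooth function of $a^2$. In the sum rule \eqref{sumrule} only $\E$ contributes, and it gives
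\ba
\R^2&=&1-q+\zeta a^2+O(a^4)\,,\nonumber\\
\zeta&=&\frac12\int_1^\infty y(y^2-1)\varphi'^2dy>0\,,
\ea
where $\zeta$ does not depend on $c$. The logarithmic slope $\nu=d\log\R^2/d\log q$ consequently has the limit
\be
\nu\to\frac{q_0}{1-q_0}\Bigl(\frac{\zeta}{q_1}-1\Bigr)\qquad(a\to0)\,.
\ee
We choose $c$ so that $q_1=4q_0\zeta/(1+3q_0)$, which makes this limit equal to $1/4$.

All the response functions are determined by $\nu$. We have $V=4S^2\R^2/\pi$, $T=8PS\R^2/\pi$ and $q\propto1/PS^2$, so
\ba
d\log T&=&(1-2\nu)\,d\log S+(1-\nu)\,d\log P\,,\nonumber\\
d\log V&=&2(1-\nu)\,d\log S-\nu\,d\log P\,.
\ea
It follows that
\ba
C_P&=&\frac{S}{1-2\nu}\,,\qquad\quad C_V=\frac{\nu S}{2-3\nu}\,,\nonumber\\
\kappa_T&=&\frac{2-3\nu}{(1-2\nu)P}\,,\qquad \kappa_S=\frac{\nu}{P}\,.\label{resp}
\ea
Charged BTZ has $\nu=-q/(1-q)<0$, which accounts for its negative $C_V$ and $\kappa_S$. On the hairy branch, as $a\to0$, we find instead
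\be
(C_P,C_V)\to\Bigl(2S,\frac S5\Bigr),\quad(\kappa_T,\kappa_S)\to\Bigl(\frac{5}{2P},\frac{1}{4P}\Bigr),
\ee
while $\R^2\to1-q_0$. For all sufficiently small $a\neq0$ these black holes have $T>0$, $V>0$ and $\R<1$, and they satisfy \eqref{stab} strictly. They are counterexamples to the conjectures of \cite{Johnson}, \cite{CongMann} and \cite{MPD}. Taking $q_0$ close to one makes $\R$ as small as we please.

Because $q_1>0$ and $C_P>0$, the branch leaves charged BTZ in the direction of lower temperature. By \eqref{Gmono} it has the lower free energy there. The two phases are joined by a second order transition, at which $C_P$ jumps from $S(1-q_0)/(1+q_0)$ to $2S$.

\section{$D$-dimensional black holes}
\label{sec:D}

We turn to stationary black holes in any dimension $D\geq3$, with no symmetry beyond that assumed in Sec.~\ref{sec:smarr}. We require that $\mathcal{L}_m$ be independent of $l$, so that \eqref{Vgeo} holds, and that $T_{ab}$ obey the null energy condition.

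We also need the exterior to be regular and causal, in the following sense. Let $B$ be the timelike cylinder $r=r_0$, for some large $r_0$, and let $C$ be its section $v=0$. The exterior together with its future horizon is a product whose first factor is the flow of $\chi$. The flow parameter $t$ has a timelike gradient and equals $v$ on $B$. The region $X$ between the horizon and $B$, boundaries included, has compact slices of constant $t$, and each of its points can be reached from $B$ by a future-directed timelike curve. The fields extend smoothly across the horizon, which may be degenerate and may have any topology.

We shall show that \emph{every such black hole satisfies}
\ba
V&\geq&\frac{\omega_{D-2}}{D-1}\Bigl(\frac{A}{\omega_{D-2}}\Bigr)^{\frac{D-1}{D-2}}\qquad(D\geq4)\,,\label{main4}\\
V&\geq&\frac{A^2}{4\pi}-\frac\pi4Q^2l^2\qquad\qquad\quad(D=3)\,,\label{main3}
\ea
\emph{and that the inequality is strict unless $\phi=0$ throughout the exterior.} The idea is to evaluate \eqref{calV} on the wavefront of a flash of light sent inward from $C$, and to apply \eqref{key} along each ray. Integrating along normal geodesics up to their cut points is the method of Heintze and Karcher \cite{HK}, used here for null geodesics.

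We first show that the wavefront meets every orbit of $\chi$ in $X$ exactly once. For $p\in X$, let $\tau(p)$ be the supremum of $v$ over the points of $B$ from which a causal curve reaches $p$. Since $t$ increases along causal curves, $\tau\leq t$. We may start each curve at its last visit to $B$, and no causal curve returns from behind the horizon, so it is enough to consider curves in $X$. In a compact slab of $X$, causal curves parametrized by $t$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem the supremum is attained and the sets $\{\tau\geq s\}$ are closed.

The set $\{\tau>s\}$ is open in $X$, since it is the chronological future of the section $v=s$ of $B$. Thus $\tau$ is continuous. It increases at unit rate along the flow of $\chi$, and so
\be
\mathcal{N}=\{\tau=0\}=X\cap\bigl(J^+(C)\setminus I^+(C)\bigr)
\ee
is compact and contains exactly one point of each orbit.

We use the following standard result (Theorem 10.51 of \cite{ONeill}). A causal curve from a spacelike submanifold to a point can be deformed into a timelike one, unless it is a null geodesic normal to the submanifold with no focal point before its end. It follows that $\mathcal{N}$ is ruled by the ingoing null geodesics normal to $C$. Each of these rays remains in $\mathcal{N}$ up to an endpoint. Before its endpoint it has no focal point and meets no other ray, since a broken ray would enter $I^+(C)$. The endpoints form a set of measure zero, because there is only one on each ray and its affine parameter is a semicontinuous function on $C$.

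We extend the rays outward along $v=0$ in the chart \eqref{bondi}, where their affinely parametrized tangent is $k=-\nabla v$. The quantity $\chi\cdot k=-1$ is conserved along them, even inside an ergoregion.

Let $r^nd\Omega$ be the area element carried by the rays, and let $s$ be the affine parameter increasing outward. We put $N=(dr/ds)^{-1}$. Both definitions agree with \eqref{bondi} in the asymptotic region. The Raychaudhuri and Einstein equations give
\be
\frac nr\frac{d^2r}{ds^2}=-\frac12\Bigl|\frac{d\phi}{ds}\Bigr|^2-\sigma_{ab}\sigma^{ab}-8\pi T_{ab}k^ak^b\,,
\ee
where $\sigma_{ab}$ is the shear. Thus $r$ is concave in $s$. Its slope is positive at infinity, so it is positive all along the ray, and we may use $r$ as a parameter. This yields \eqref{ray}, with
\be
Y=\frac{rN^2}{n}\bigl(\sigma_{ab}\sigma^{ab}+8\pi T_{ab}k^ak^b\bigr)\geq0\,.
\ee
Let $r_e\geq0$ be the value of $r$ at the endpoint of the ray. As $N$ decreases inward, it stays bounded, and $\F\to0$ there.

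The flux of $\chi$ through the wavefront is $|\chi\cdot k|\,r^nds\,d\Omega=Nr^ndr\,d\Omega$. Since each orbit is crossed once,
\be
\int_\Sigma u\;\chi\cdot d\Sigma=\oint d\Omega\int_{r_e}^{r_c}Nr^nu\,dr\,.
\ee
We now integrate \eqref{key} along each ray and substitute into \eqref{calV}. The term $NW^2r_c^d$ cancels, and since $NW^2\to1$ we arrive at the exact formula
\be\label{exact}
\mathcal{V}=\frac1d\oint d\Omega\left[r_e^d+\int_{r_e}^\infty(Y\F+\E)\,dr\right].
\ee
Every term in it is non-negative.

It remains to relate $r_e$ to the horizon area. Each horizon generator is an orbit of $\chi$, so it contains a point of $\mathcal{N}$. A ray arriving at that point crosses the horizon transversally, since a null geodesic tangent to the horizon is a generator. The ray therefore ends there.

The map that sends such a ray to the generator it hits is locally smooth, and it is onto. Its Jacobian is $r_e^n$, because the area element of a Killing horizon is the same on all of its sections. Hence $A\leq\oint r_e^nd\Omega$, and H\"older's inequality gives
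\be
\frac{d\,\mathcal{V}}{\omega_n}\geq\frac{1}{\omega_n}\oint r_e^d\,d\Omega\geq\Bigl(\frac{A}{\omega_n}\Bigr)^{d/n}.
\ee
Together with \eqref{Vgeo}, this proves \eqref{main4} and \eqref{main3}.

Equality requires $r_e$ to be a positive constant and $\E$ to vanish, on almost every ray. By the remark below \eqref{Edef} and continuity, $\phi=0$ everywhere outside the horizon. The bounds are sharp, since they are attained by Reissner--Nordstr\"om--AdS and by the charged and the rotating BTZ black holes.

We next check the hypotheses in the gauged supergravities \cite{embed} considered in \cite{CGKP}. Their vector fields have positive kinetic matrices that do not depend on $l$. Their topological terms are also independent of $l$ and do not contribute to $T_{ab}$. Only \eqref{super} needs to be verified.

In the five-dimensional $U(1)^3$ theory the scalars satisfy $X_1X_2X_3=1$, with metric $\sum_I(dX_I/X_I)^2$, and $u=\frac13\sum_IX_I^{-1}$. Taking $W=\frac13\sum_IX_I$ gives
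\be
W^2-\frac32|\partial W|^2=\frac16\Bigl[\Bigl(\sum_IX_I\Bigr)^2-\sum_IX_I^2\Bigr]=u\,.
\ee

In the four-dimensional $U(1)^4$ theory, axions included, the scalars parametrize three hyperbolic planes with metrics $d\varrho_i^2+\sinh^2\!\varrho_i\,d\vartheta_i^2$, and $u=\frac13\sum_i\cosh\varrho_i$. With $c_i=\cosh(\varrho_i/2)$ and $s_i=\sinh(\varrho_i/2)$, take
\be
W=|\mathcal{W}|\,,\qquad\mathcal{W}=c_1c_2c_3+e^{i(\vartheta_1+\vartheta_2+\vartheta_3)}s_1s_2s_3\,.
\ee
The ratio $\mathcal{W}/c_1c_2c_3$ is holomorphic in the variables $e^{i\vartheta_i}s_i/c_i$, so the Cauchy--Riemann equations give $|\partial W|^2=\sum_i|\partial\mathcal{W}/\partial\varrho_i|^2$. The phase then cancels in
\ba
3W^2-4|\partial W|^2&=&3\,(c_1^2c_2^2c_3^2+s_1^2s_2^2s_3^2)\nonumber\\
&&-\sum_{\rm cyclic}(s_1^2c_2^2c_3^2+c_1^2s_2^2s_3^2)\,,
\ea
and the right-hand side equals $\sum_i\cosh\varrho_i=3u$.

\emph{The Reverse Isoperimetric Inequality therefore holds for every regular, causal, stationary black hole of these two theories that obeys the boundary conditions of Sec.~\ref{sec:smarr}}, whether or not it is known in closed form. As a check on \eqref{calV}, the static four-charge solution has $\varepsilon=0$, $Y=0$ and $N=1/W$. Hence $(Nr^3W^2)'=3Nr^2u$, and $V=\frac43\pi r_+^3W(\phi_+)$ in terms of the areal radius. This is the volume obtained from the first law in \cite{CGKP}. The seven-dimensional counterexamples of \cite{GJN} are not in conflict with our result, since their $\mathcal{L}_m$ depends on $l$.

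We close this section by showing that \eqref{super} cannot be replaced by the null energy condition. Take $D=4$, $\mathcal{L}_m=0$, and
\be
3u=2+\cosh\phi+\alpha\bigl[(2+\cosh\phi)\phi-3\sinh\phi\bigr]\,.
\ee
For $\alpha=0$ this is a supergravity potential, with $W=\cosh(\phi/2)$. For $\alpha>0$ the theory has the known solutions \cite{Anabalon,FLW}
\ba
&&ds^2=-F\,dt^2+\frac{dx^2}{F}+r^2d\Omega_2^2\,,\qquad r^2=x^2-\beta^2\,,\nonumber\\
&&F=1+\frac{r^2}{l^2}\bigl[1-\alpha(\sinh\phi-\phi)\bigr]\,,\quad\sinh\frac\phi2=\frac\beta r\,.\quad
\ea
The term in $u$ proportional to $\alpha$ is $O(\phi^5)$. The boundary conditions hold with the same $W$, and with $\varepsilon=0$, $N=1/W$ and $f=FW^2$. One reads off $M=2\alpha\beta^3/3l^2$ and $2TS=3M-x_+$. The Smarr relation \eqref{smarr} and the formula \eqref{calV} both give
\be
V=\frac{4\pi}{3}\Bigl(\frac43\alpha\beta^3-l^2x_+\Bigr)\,.
\ee

The horizon condition is $\alpha(\sinh\phi_+-\phi_+)=1+l^2/r_+^2$, which determines $r_+$ for every large $\phi_+$. The quantity $r^4\partial_x(F/r^2)=4\alpha\beta^3/l^2-2x$ is decreasing, and $F/r^2\to1/l^2$. Hence $T>0$, and $F>0$ outside the horizon.

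As $\phi_+\to\infty$ we find $\beta^2\to l^2/2\alpha$ and $x_+\to\beta$, so that $V\to-4\pi l^2\beta/9$. For every $\alpha>0$, however small, there are thus regular spherical black holes that obey the null energy condition and have negative volume. That hairy black holes can have negative volume has been noticed before; see \cite{LuLyu}. Our result shows that a superpotential rules this out.

\section{Conclusions}

We have found that the volume obtained in \cite{FMM} for the charged BTZ black hole is the extreme case of a general inequality. When the scalar potential derives from a superpotential, the sum rules \eqref{sumrule} and \eqref{exact} show that hair, shear and additional matter can only raise the volume. The sole negative contribution comes from the appearance of $l$ in the Coulomb logarithm. It has no counterpart for Maxwell fields in $D\geq4$, where the Reverse Isoperimetric Inequality follows.

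For static, circularly symmetric black holes in three dimensions, the result holds for arbitrary matter obeying the dominant energy condition. It takes the form of a bound on the temperature, which does not depend on how the volume is defined. The bound forbids reentrant crossings with the BTZ phase. It does permit a second order transition, and we have seen that the hairy phase can be superentropic while meeting all the stability conditions \eqref{stab}. The reason is visible in \eqref{resp}: these conditions depend on how $\R$ varies along a family of solutions, and not on its value. We have not studied the dynamical stability of these solutions.

Several cases lie outside our assumptions. The rotating charged BTZ black hole has a logarithmically divergent angular momentum \cite{MTZ} and is not covered by Sec.~\ref{sec:D}. In $D\geq4$ we have not treated charged scalars whose charge scales with $1/l$, as it does in the maximal supergravities. Nor have we addressed the $D\to2$ limit of \cite{FMM}. Finally, it would be interesting to know whether the shear term in \eqref{exact} can be bounded below by the angular momentum, as the refined inequalities of \cite{AFH} suggest.

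\end{document}
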